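\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\vartheta}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{Estimation of functionals in boundary models\\ under general noise and Besov regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating a linear functional of a boundary function on $[0,1]^d$ over the Besov balls $B^s_{p,q}$, for all $s>0$ and $1\le p,q\le\infty$. We treat regression with a known one-sided error law of index $\alpha$, as well as Poisson point processes and noisy binary images, for which $\alpha=1$. The rate is $n^{-(\beta+d/2)/(\alpha\beta+d)}$ with the effective regularity $\beta=(s-\frac d{2p})_+$. The best rate among unbiased estimators is the same expression with $\beta=(s-\frac dp)_+$. Unbiasedness is therefore free over H\"older balls, but costs a power of $n$ whenever $p<\infty$ and $s>\frac d{2p}$.

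The upper bounds lose no logarithmic factor and do not require an error density. They rest on the fact that one-sidedness permits an exact local deconvolution. In regression the lower bounds hold under a $\chi^2$-condition, which cannot be omitted.
\end{abstract}

{\small\noindent{\it Key words and Phrases:} frontier estimation, irregular regression, Poisson point process, Sobolev ball, Besov ball, minimax rate, unbiased estimation, convolution equation.}

\section{Introduction}

Consider the regression model
\begin{equation}\tag{R}
Y_i=g(X_i)+\eps_i,\qquad i=1,\dots,n,
\end{equation}
with i.i.d.\ uniform design points $X_i\in[0,1]^d$ and, independently, i.i.d.\ errors of known law $F$. For a given bounded weight $w$ we wish to estimate
\[
\te=\int_{[0,1]^d}g(x)w(x)\,dx.
\]
Under Gaussian errors the optimal rate is $n^{-1/2}$, however smooth $g$ may be. Suppose instead that $\eps_i\ge0$ and that $F([0,x])$ is of order $x^\alpha$ near zero, with $\alpha\in(0,2)$. Then $g$ is the lower boundary of the data and faster rates become possible. Two companion models correspond to $\alpha=1$. The first is a Poisson point process (PPP) on $[0,1]^d\times\R$ with intensity
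\begin{equation}\tag{P}
\lambda_g(x,y)=n\one(y\ge g(x)).
\end{equation}
The second is a noisy binary image,
\begin{equation}\tag{I}
Y_i=\one(Z_i\le g(X_i))+\xi_i,\qquad i=1,\dots,n,
\end{equation}
with observed i.i.d.\ uniform points $(X_i,Z_i)\in[0,1]^{d+1}$ and independent $\xi_i\sim N(0,1)$.

Rei\ss\ and Selk (2017) treat $d=1$, $\alpha=1$ and H\"older regularity $s\le1$. In model (P), and in equidistant regression with exponential errors, they construct exactly unbiased estimators with the minimax rate $n^{-(s+1/2)/(s+1)}$. For other errors with $\alpha=1$ they reach this rate if $s>1/2$. Their method needs a uniform bound on the oscillation of $g$, and they ask whether comparable results hold for Sobolev or Besov balls. It is thus natural to ask what the optimal rate is in general, and how far its link with unbiasedness extends.

We answer both questions. Put
\begin{equation}\label{rate}
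\Delta_n(\beta)=n^{-(2\beta+d)/(\alpha\beta+d)},\qquad
\beta_*=\Big(s-\frac d{2p}\Big)_+,\qquad \beta_u=\Big(s-\frac dp\Big)_+.
\end{equation}
Over a ball in $B^s_{p,q}$ the minimax mean squared error is of order $\Delta_n(\beta_*)$, and among unbiased estimators it is of order $\Delta_n(\beta_u)$. Theorem \ref{main} states the conditions on $F$. The regularity which governs the problem lies exactly halfway between $s$ and the exponent $s-d/p$ of the Sobolev embedding. For $d=\alpha=s=1$ the root mean squared errors are as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & Lipschitz & $H^1$ & bounded variation\\\hline
all estimators\rule{0pt}{2.6ex} & $n^{-3/4}$ & $n^{-5/7}$ & $n^{-2/3}$\\
unbiased estimators & $n^{-3/4}$ & $n^{-2/3}$ & $n^{-1/2}$
\end{tabular}
\end{center}
So the optimality of unbiased estimation does depend on uniform smoothness. It does not depend on the exponential law. Over H\"older balls of any order we obtain an exactly unbiased estimator with variance $O(\Delta_n(s))$ for very general one-sided laws, including singular ones.

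The exponents have a simple explanation. A bump of width $h$ and height $a$ cannot be detected if $nh^da^\alpha\lesssim1$, and the same is true for $h^{-d/2}$ such bumps at random positions. These cover a volume $h^{d/2}$, so the Besov constraint allows the height $a=h^{s-d/(2p)}$. They change $\te$ by $ah^{d/2}$. An unbiased estimator must respond correctly even to a single bump, whose height may be $h^{s-d/p}$.

The main work lies in the upper bounds. We first show, by complex analysis, that a location parameter confined to a window of length $b$ has an exactly unbiased estimator of variance $O(b^{2-\alpha})$. It then remains to place a window around $g(x)$ at every $x$. A confidence band would be too wide. We use instead the spread of pilot estimators at several scales, and for unbiased estimation a recursion over windows with random switches.

Let us relate this to earlier work. Functionals of H\"older boundaries were studied by Korostelev and Tsybakov (1993a,b). Their bound for noisy images contains a logarithmic factor, see the account in Rei\ss\ and Selk (2017); our results show that none is needed in model (I). For density supports, Gayraud (1997) attains the exact H\"older rate by sample splitting. Correcting a pilot estimator on a fresh sample is also the approach of Arias-Castro, Pateiro-L\'opez and Rodr\'iguez-Casal (2019), and we adopt it. The unbiased approach has been extended to convex bodies by Baldin and Rei\ss\ (2016), to nonlinear functionals for H\"older regularity $s\le1$ by Rei\ss\ and Wahl (2019), and to abstract hulls by Last and Molchanov (2022). These constructions use a random set which is certain to lie inside the support. Our lower bound builds on the sparse prior of Rei\ss\ and Wahl (2019). For general $\alpha$, estimation of the function $g$ itself under H\"older conditions is treated by Hall and Van Keilegom (2009), Jirak, Meister and Rei\ss\ (2014) and Selk, Tillier and Marigliano (2020). Rare spikes also affect the quadrature of moments of Sobolev functions, see Blanchet, Chen, Lu and Ying (2023).

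Section 2 states the main result, constructs the estimator for $p<\infty$ and proves the lower bounds. Section 3 constructs the unbiased estimator, which also settles the case $p=\infty$. Section 4 examines the assumptions on the noise, and two proofs are deferred to the Appendix. The notation $a_n\lesssim b_n$ means $a_n\le Cb_n$, and $a_n\thicksim b_n$ means that also $b_n\lesssim a_n$. Constants $c,C>0$ may change from line to line. They may depend on the model, the function class and $w$, but never on $n$ or $g$. Sample sizes are always assumed to be sufficiently large.

\section{Rate-optimal estimation}

\subsection{Setting and main result}

Fix $s,R>0$ and $1\le p,q\le\infty$, and put $k=\lfloor s\rfloor+1$. With the $k$-th modulus of smoothness $\omega_k$ we consider
\[
\B=\Big\{g:[0,1]^d\to[0,1]\;\Big|\;\|g\|_p+\big\|t^{-s}\omega_k(g,t)_p\big\|_{L^q((0,1),dt/t)}\le R\Big\}.
\]
Our rates do not depend on $q$. They therefore also hold for the $[0,1]$-valued functions in a Sobolev ball, a H\"older ball or a ball of bounded variation, since each of these spaces lies between $B^s_{p,1}$ and $B^s_{p,\infty}$ for suitable $s,p$.

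For $t\in[0,1]$ let $F_t$ be the law of $t+\eps_1$ in (R), Lebesgue measure on $[t,\infty)$ in (P), and the law of $(Z_1,\one(Z_1\le t)+\xi_1)$ in (I). In (P) and (I) we set $\alpha=1$ and need no assumptions. In (R) we assume throughout that $F$ is concentrated on $[0,\infty)$ and that, for some $\alpha\in(0,2)$,
\begin{equation}\tag{A}
F([0,b])\gtrsim b^\alpha,\qquad F([t,t+b])\lesssim b^\alpha(1+t/b),\qquad 0<b\le1,\ t\ge0.
\end{equation}
For $\alpha\le1$ this just says that $F([0,x])\thicksim x^\alpha$ near zero. For $\alpha>1$ the second inequality holds if $F$ has a density of order $O(x^{\alpha-1})$. For the lower bounds we use
\begin{equation}\tag{B}
F_t\ll F_0,\qquad \chi^2(F_t,F_0):=\int\Big(\frac{dF_t}{dF_0}-1\Big)^2dF_0\lesssim t^\alpha,\qquad 0\le t\le1.
\end{equation}
This is automatic in (P) and (I), where the integral equals $t$ and $(e-1)t$, respectively.

\begin{theorem}\label{main}
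Let $w$ be bounded and not a.e.\ zero. In models (P) and (I), and in model (R) under (A) and (B), we have with the notation \eqref{rate}
\[
\inf_{\hat\te}\sup_{g\in\B}\E_g[(\hat\te-\te)^2]\thicksim\Delta_n(\beta_*),\qquad
\inf_{\hat\te\ \mathrm{unbiased\ on}\ \B}\ \sup_{g\in\B}\Var_g(\hat\te)\thicksim\Delta_n(\beta_u).
\]
Both upper bounds hold without (B).
\end{theorem}

\begin{remark}
The Gamma law of shape $\alpha\in(0,2)$ satisfies (A), and it satisfies (B) if $\alpha>1/2$. Indeed, the interval $[0,2t]$ contributes $O(t^\alpha+t^{1-\alpha}\int_0^tx^{2\alpha-2}dx)$ to $\chi^2(F_t,F_0)$, and at $y>2t$ the likelihood ratio is $1+O(t+t/y)$. Condition (A) also holds for every law with $F([0,x])=\lambda x+O(x^2)$, $\lambda>0$, and for the Cantor distribution.
\end{remark}

Theorem \ref{main} follows by combining Theorems \ref{upper}, \ref{lower} and \ref{unbiased}; note that $\beta_*=\beta_u$ for $p=\infty$.

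We treat the three models together. In (R) and (I) a \emph{unit} is a single observation. In (P) we allocate the points at random to $n$ groups and call each group a unit. This randomisation can be removed by taking conditional expectations, which preserves the mean and does not increase the risk. In all cases the units are $n$ i.i.d.\ point processes with mean measure $dx\,F_{g(x)}(dy)$. Let $\Av_m[f]$ denote $m^{-1}$ times the sum of an integrable function $f(x,y)$ over the points of $m$ units. Its mean is $\iint f\,dF_{g(x)}dx$. With $\sigma^2=\iint f^2dF_{g(x)}dx$ we have the variance bound and Bernstein's inequality
\begin{equation}\label{bern}
\Var(\Av_m[f])\le\frac{\sigma^2}m,\qquad
P\big(|\Av_m[f]-\E\Av_m[f]|>t\big)\le2\exp\Big(-\frac{cmt^2}{\sigma^2+t\|f\|_\infty}\Big).
\end{equation}

By a polynomial we always mean one of degree less than $k$. For a cube $Q$ let $\|\cdot\|_Q$ be the supremum norm on $Q$, and let $\Pi_Q$ be the $L^2(Q)$-projection onto the polynomials. For dyadic $h$ let $P_hg$ equal $\Pi_Qg$ on each dyadic cube $Q$ of side $h$. Whitney's inequality, see DeVore and Popov (1988), gives $\|g-P_hg\|_p\lesssim\omega_k(g,h)_p$. Moreover, piecewise polynomials $f$ on this partition satisfy $\|f\|_\infty\lesssim h^{-d/p}\|f\|_p$. Hence, uniformly over $g\in\B$,
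\begin{equation}\label{approx}
\|g-P_hg\|_p\lesssim h^s,\qquad\text{and}\qquad\|g-P_hg\|_\infty\lesssim h^{s-d/p}\ \text{ if }s>d/p.
\end{equation}
The second bound follows by summing the differences $P_{h'/2}g-P_{h'}g$ over dyadic $h'\le h$.

\subsection{Locally unbiased scores}

Let $\kappa$ be the density of $c\sum_{l\ge1}l^{-3/2}U_l$ with independent $U_l$, uniform on $[-1,1]$. For small $c$ it is supported in $[-\frac1{64},\frac1{64}]$. It is symmetric, and its Fourier transform at $\tau$, a product of sinc functions, is $O(\exp(-c|\tau|^{2/3}))$. Put
\[
\psi_1^*(t)=t\one(|t|\le2),\qquad\psi_2^*(t)=\one(\tfrac3{32}\le|t|\le2),\qquad\psi_i=\psi_i^**\kappa*\kappa.
\]
The $\psi_i$ are smooth and compactly supported, and
\[
\psi_1(t)=t\ \text{ for }|t|\le1,\qquad\psi_2(t)=0\ \text{ for }|t|\le\tfrac1{16},\qquad\psi_2(t)=1\ \text{ for }\tfrac18\le|t|\le1.
\]
The next result is the only place where the upper bounds use properties of the noise.

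\begin{proposition}\label{score}
Fix $\bar b<\infty$. For $i=1,2$, $b\in(0,\bar b]$ and $u\in\R$ there are functions $\varphi^i_{b,u}(y)$, jointly measurable in $(u,y)$, such that for all $t\in[0,1]$
\begin{gather}
\int\varphi^i_{b,u}\,dF_t=\psi_i\Big(\frac{t-u}b\Big)\quad\text{if }|t-u|\le b,\label{exact}\\
\|\varphi^i_{b,u}\|_\infty\lesssim b^{-\alpha},\qquad\int|\varphi^i_{b,u}|\,dF_t\lesssim1+\frac{|t-u|}b,\label{size}
\end{gather}
uniformly in $b,u,t$. In particular,
\begin{equation}\label{moments}
\Big|b\int\varphi^1_{b,u}dF_t-(t-u)\Big|\lesssim|t-u|\one(|t-u|>b),\qquad
\int(\varphi^i_{b,u})^2dF_t\lesssim\frac{b+|t-u|}{b^{1+\alpha}}.
\end{equation}
\end{proposition}

\begin{remark}
In (P) one may take $-b^{-1}\psi_i'((y-u)/b)$, and for exponential errors of rate $\lambda$ one may take $(\psi_i-(\lambda b)^{-1}\psi_i')((y-u)/b)$. In general the Laplace transform of $F$ has zeros and cannot simply be inverted. We use duality, as in Barankin (1949), together with a division estimate for entire functions in the spirit of Malgrange (1956).
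\end{remark}

\begin{proof}
We drop the index $i$. In (I) let $B(y)$ be the affine function of $\one(y>1/2)$ which has mean $0$ under $N(0,1)$ and mean $1$ under $N(1,1)$. Then
\[
\varphi_{b,u}(z,y)=\psi(-u/b)+b^{-1}\psi'((z-u)/b)B(y)
\]
satisfies \eqref{exact} and \eqref{size}.

In (R) and (P) define the measure $\mu(A)=b^{-\alpha}F_0(bA)$ on $[0,\infty)$. Condition (A), which Lebesgue measure also satisfies, yields uniformly in $b\le\bar b$
\begin{equation}\label{mu}
\mu([0,x])\gtrsim x^\alpha\quad(0<x\le1),\qquad\mu([x,x+1])\lesssim1+|x|\quad(x\in\R).
\end{equation}
Put $\psi^0=\psi^**\kappa$. We claim that
\begin{equation}\label{dual}
\Big|\int G\psi^0\Big|\lesssim\int|G*\mu|(y)e^{-y}dy\qquad\text{for all }G\in L^1([-2,2]).
\end{equation}
By homogeneity it suffices to bound the left-hand side by a constant when the integral on the right is at most one. Consider the Laplace transforms $\hat G(z)=\int e^{-zt}G(t)dt$, which is entire, and $L(z)=\int e^{-zy}\mu(dy)$. By \eqref{mu} there is $C_1\ge1$ with $|L|\le C_1$ on $\{\operatorname{Re}z\ge1\}$, and
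\[
L(1+T)\ge e^{-1}\mu([0,(1+T)^{-1}])\gtrsim(1+T)^{-\alpha},\qquad T>0.
\]
Set $v(\xi)=\log(C_1/|L(1+i\xi)|)\ge0$ and let $\mathsf p_x(\xi)=x/(\pi(x^2+\xi^2))$ be the Poisson kernel. If $f$ is bounded and analytic in a half-plane, then $\log|f|$ is dominated by the Poisson integral of its boundary values (Garnett 1981, Section II.4). For $f=L/C_1$ this gives
\begin{equation}\label{szego}
(\mathsf p_T*v)(0)\le\log\frac{C_1}{L(1+T)}\lesssim\log T,\qquad T\ge4.
\end{equation}
On the line $\operatorname{Re}z=1$ we have $|\hat GL|\le1$, so $\log|\hat G(1+i\xi)|\le v(\xi)$. The functions $e^{-2(z-1)}\hat G(z)$ and $e^{2(z-1)}\hat G(z)$ are bounded to the right and to the left of this line, respectively. The same domination therefore yields
\begin{equation}\label{major}
\log|\hat G(1\pm x+i\xi)|\le2x+(\mathsf p_x*v)(\xi),\qquad x>0.
\end{equation}

Fix $\tau\in\R$ and put $T=4+|\tau|$, $r=\sqrt T$. The subharmonic function $\log|\hat G|$ is at $i\tau$ at most its mean over the disc of radius $r/2$. This disc lies in the square of side $2r$ centred at $1+i\tau$, and the bound in \eqref{major} is nonnegative. Using $\one_{[-r,r]}\le2\pi r\,\mathsf p_r$ and $\mathsf p_r*\mathsf p_x=\mathsf p_{r+x}$, we obtain
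\[
\log|\hat G(i\tau)|\le\frac C{r^2}\int_0^r\int_{\tau-r}^{\tau+r}\big(x+(\mathsf p_x*v)(\xi)\big)d\xi\,dx\lesssim r+\sup_{r\le y\le2r}(\mathsf p_y*v)(\tau).
\]
For such $y$ we have $T^2+\xi^2\le3T(y^2+(\xi-\tau)^2)$ and thus $\mathsf p_y(\tau-\xi)\le6r\,\mathsf p_T(\xi)$. By \eqref{szego},
\[
|\hat G(i\tau)|\le\exp\big(C\sqrt{4+|\tau|}\,\log(4+|\tau|)\big).
\]
The Fourier transform of $\psi^0$ is $O(\exp(-c|\tau|^{2/3}))$, so Parseval's formula proves \eqref{dual}.

By \eqref{dual} the map $G*\mu\mapsto\int G\psi^0$ is a well-defined bounded functional on a subspace of $L^1([-2,\infty),e^{-y}dy)$. The Hahn--Banach theorem represents it as integration against a Borel function $\Phi^0$ with $|\Phi^0(y)|\lesssim e^{-y}\one(y\ge-2)$. By Fubini's theorem, $\int\Phi^0(t+y)\mu(dy)=\psi^0(t)$ for almost all $|t|\le2$. The continuous function $\Phi=\Phi^0*\kappa$ then satisfies
\[
\int\Phi(t+y)\mu(dy)=\psi(t)\ \text{ for all }|t|\le1,\qquad|\Phi(y)|\lesssim e^{-y}\one(y\ge-3).
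\]
From \eqref{mu} we get $\int|\Phi(t+y)|\mu(dy)\lesssim\sum_{l\ge-3}e^{-l}(1+|l-t|)\lesssim1+|t|$ for all real $t$. Hence $\varphi_{b,u}(y)=b^{-\alpha}\Phi((y-u)/b)$ has the required properties.
\end{proof}

As a first consequence, since $|g|\le1$,
\begin{equation}\label{trivial}
\Av_n[w(x)\varphi^1_{1,0}(y)]\ \text{ is unbiased for $\te$ with variance }O(n^{-1})=O(\Delta_n(0)).
\end{equation}
All windows $b$ used below are bounded by a constant, which we take as $\bar b$.

\subsection{Estimation with a multiscale window}

We need a pilot estimator which tolerates high narrow spikes in $g$. The following lemma is proved in the Appendix by iterating the scores over shrinking windows. Its point is that the approximation error enters only through an average.

\begin{lemma}\label{pilot}
Let $Q\subset[0,1]^d$ be a cube with $m|Q|\ge1$ and put $a_Q=(m|Q|)^{-1/\alpha}$. From $m$ units one can construct a polynomial $\hat g_Q$ with $\|\hat g_Q\|_Q\lesssim1$ such that, for a constant $C_2$, every measurable $g:[0,1]^d\to[0,1]$ and all $t>0$,
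\[
P\big(\|\hat g_Q-\Pi_Qg\|_Q>C_2\rho_Q+t\big)\lesssim\exp\big(-c(t/a_Q)^{\alpha/2}\big),\qquad\rho_Q:=\frac1{|Q|}\int_Q|g-\Pi_Qg|.
\]
\end{lemma}

Let $p<\infty$ and $\beta_*>0$. Choose a dyadic $h\thicksim n^{-1/(\alpha\beta_*+d)}$ and put $a=h^{\beta_*}$, $\nu=h^{d/2}$. Then
\begin{equation}\label{balance}
nh^da^\alpha\thicksim1,\qquad h^s=a\nu^{1/p},\qquad a^2\nu^2\thicksim\Delta_n(\beta_*).
\end{equation}
Let $J$ be minimal with $2^{Jd}\ge(\log n)^4$ and set $h_j=2^jh$ for $0\le j\le J$. From the first half of the sample we form the functions $\hat g_j$ which equal $\hat g_Q$ on each dyadic cube $Q$ of side $h_j$. Let $b(x)$ be the smallest of the numbers $a,2a,4a,\dots$ with
\[
b(x)\ge a+\max_{0\le j\le J}|\hat g_j(x)-\hat g_0(x)|.
\]
With the second half of the sample we define
\[
\hat\te^{win}=\int\hat g_0w+\Av_{\lfloor n/2\rfloor}\big[w(x)\,b(x)\,\varphi^1_{b(x),\hat g_0(x)}(y)\big].
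\]
The comparison of scales recalls Lepski's (1990) method, but no scale is selected. The window contains $g(x)$ as soon as \emph{one} of the pilots is within $a$ of it. Coarse pilots fail only with very small probability where $g$ is regular, and the Besov condition makes the remaining set small.

\begin{theorem}\label{upper}
Let $p<\infty$. If $\beta_*>0$, then $\sup_{g\in\B}\E_g[(\hat\te^{win}-\te)^2]\lesssim\Delta_n(\beta_*)$. If $\beta_*=0$, the same bound holds for the estimator \eqref{trivial}.
\end{theorem}

\begin{proof}
Only $\beta_*>0$ needs a proof. Conditioning on the pilots and using \eqref{bern} and \eqref{moments}, we bound the risk by a multiple of $\E[B^2]+n^{-1}\E[V]$, where
\[
B=\int|g-\hat g_0|\one(|g-\hat g_0|>b),\qquad V=\int b^{1-\alpha}(b+|g-\hat g_0|).
\]
By \eqref{balance} it suffices to show $\E[B^2]\lesssim a^2\nu^2$ and $\E[V]\lesssim a^{2-\alpha}$.

For $x$ in the dyadic cube $Q$ of side $h_j$ put
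\[
\rho_j(x)=C_2\rho_Q,\quad\zeta_j(x)=\big(\|\hat g_Q-\Pi_Qg\|_Q-\rho_j(x)\big)_+,\quad r_j(x)=|g-P_{h_j}g|(x)+\rho_j(x).
\]
The function $r_j$ is deterministic and $|g-\hat g_j|\le r_j+\zeta_j$. Jensen's inequality, \eqref{approx} and Lemma \ref{pilot} give
\begin{equation}\label{rz}
\|r_j\|_p\lesssim2^{js}a\nu^{1/p},\qquad P(\zeta_j(x)>ta)\lesssim\exp(-c\,2^{jd/2}t^{\alpha/2}).
\end{equation}

Let $N(x)$ be the $L^2(P)$-norm of the integrand of $B$ at $x$. By Minkowski's inequality, $\E[B^2]^{1/2}\le\int N$. Where $r_0>a/2$ we have $N\lesssim r_0$, and
\[
\int r_0\one(r_0>a/2)\le(a/2)^{1-p}\|r_0\|_p^p\lesssim a\nu.
\]
For every other $x$ let $j(x)$ be the largest $j\le J$ with $r_j(x)\le a/2$. By the definition of $b$, the event $|g-\hat g_0|(x)>b(x)$ implies $|g-\hat g_j|(x)>a$ for all $j$, and hence $\zeta_{j(x)}(x)>a/2$. The Cauchy--Schwarz inequality yields
\[
N(x)\le\E[(a+\zeta_0(x))^4]^{1/4}P(\zeta_{j(x)}(x)>a/2)^{1/4}\lesssim a\exp(-c\,2^{j(x)d/2}).
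\]
For $j<J$ the set $\{j(x)=j\}$ lies in $\{r_{j+1}>a/2\}$, which by \eqref{rz} has volume $O(2^{jsp}\nu)$. Altogether,
\[
\int N\lesssim a\nu+a\nu\sum_{j\ge0}2^{jsp}e^{-c2^{jd/2}}+ae^{-c(\log n)^2}\lesssim a\nu.
\]

To bound $V$ we introduce
\[
z=\frac1a\sum_{j\le J}\zeta_j,\qquad u=\frac1a\sum_{j\le J}\big(|P_{h_j}g-P_hg|+\rho_j\big),\qquad v=u+\frac{r_0}a.
\]
Then $a\le b\lesssim a(1+z+u)$ and $|g-\hat g_0|\le a(z+v)$. By \eqref{rz} we have $\E[z(x)^2]\lesssim1$ and $\|v\|_p\le\Lambda\nu^{1/p}$, where $\Lambda$ is a sufficiently large power of $\log n$. Each summand of $u$ is the modulus of a piecewise polynomial at scale $h$. Hence also $\|u\|_\infty\le\Lambda h^{-d/p}\nu^{1/p}=\Lambda\nu^{-1/p}$. With $\gamma=(1-\alpha)_+<1$ we have $b^{1-\alpha}\le a^{1-\alpha}(b/a)^\gamma$, and therefore
\[
a^{\alpha-2}\E[V]\lesssim\int(1+u)^\gamma(1+v)\lesssim1+\|v\|_1(1+\|u\|_\infty^\gamma)\lesssim1+\Lambda^2\nu^{(1-\gamma)/p}\lesssim1.\qedhere
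\]
\end{proof}

\subsection{Rate optimality}

\begin{theorem}\label{lower}
Assume (B) and let $w$ be bounded and not a.e.\ zero. Every estimator satisfies $\sup_{g\in\B}\E_g[(\hat\te-\te)^2]\gtrsim\Delta_n(\beta_*)$. Every estimator which is unbiased on $\B$ satisfies $\Var_0(\hat\te)\gtrsim\Delta_n(\beta_u)$ already at $g=0$.
\end{theorem}

\begin{proof}
Let $\beta\in\{\beta_*,\beta_u\}$, take a dyadic $h\thicksim n^{-1/(\alpha\beta+d)}$ and put $a=c_0h^\beta$ with a small $c_0>0$. Fix a smooth $K\ne0$ with $0\le K\le1$ and support in $(0,1)^d$. Let $K_Q$ be its copy on a dyadic cube $Q$ of side $h$. We may assume that $w>0$ on a set of positive measure. The step functions with values $\int K_Qw/\int K_Q$ converge to $w$ in $L^1$. Hence there are $N\thicksim h^{-d}$ cubes with $\int K_Qw\gtrsim h^d$.

For an integer $1\le M\le\sqrt N$ form $M$ disjoint groups of $\lfloor N/M\rfloor$ such cubes. Let $\sigma$ contain one cube from each group, chosen uniformly and independently, and put $g_\sigma=a\sum_{Q\in\sigma}K_Q$. Since $\omega_k(g_\sigma,t)_p\lesssim a(Mh^d)^{1/p}\min(1,t/h)^k$, we have
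\begin{equation}\label{bumps}
\|g_\sigma\|_{B^s_{p,q}}\lesssim ah^{-s}(Mh^d)^{1/p},\qquad\te(g_\sigma)\gtrsim Mah^d.
\end{equation}
Let $L_\sigma=dP_{g_\sigma}/dP_0$, and let $\bar L$ be its average over $\sigma$. By (B), the number $\eta=n\int\chi^2(F_{aK_Q(x)},F_0)dx$ is bounded. The expectation $\E_0[L_\sigma L_{\sigma'}]$ equals $\exp(\eta|\sigma\cap\sigma'|)$ in (P), and $(1+\eta|\sigma\cap\sigma'|/n)^n$ in (R) and (I). For independent $\sigma,\sigma'$ the overlap $|\sigma\cap\sigma'|$ is binomial with parameters $M$ and $1/\lfloor N/M\rfloor$. Thus
\[
\Var_0(\bar L)\le\exp(CM^2/N)-1\lesssim M^2h^d.
\]

Take first $\beta=\beta_*$ and $M=\lfloor\sqrt N\rfloor$. By \eqref{bumps}, $g_\sigma\in\B$ if $c_0$ is small. If $\hat\te$ has maximal risk $r^2$, then $\te(0)=0$ gives
\[
ah^{d/2}\lesssim r+|\E_0[\hat\te\bar L]|\le r+r\,\E_0[\bar L^2]^{1/2}\lesssim r.
\]
Take next $\beta=\beta_u$ and $M=1$, so that again $g_\sigma\in\B$. For unbiased $\hat\te$ we find
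\[
ah^d\lesssim\E_0[\hat\te(\bar L-1)]\lesssim\Var_0(\hat\te)^{1/2}h^{d/2}.
\]
Both claims follow from $a^2h^d\thicksim\Delta_n(\beta)$.
\end{proof}

\begin{remark}\label{hellinger}
The lower bound $\Delta_n(s)$, which is the relevant one for $p=\infty$, needs only the Hellinger bound $H^2(F_t,F_0)\lesssim t^\alpha$. This follows from the Bayesian argument of Rei\ss\ and Selk (2017). Take $\beta=s$ and include each of the $N$ bumps independently with probability $1/2$. The likelihood factorises over the cubes, so the posterior is a product measure. Changing one bump moves the law of the data by $O(c_0^\alpha)$ in squared Hellinger distance. For small $c_0$ the expected posterior variance of each indicator is therefore bounded below. The Bayes risk is then at least of order $N(ah^d)^2\thicksim\Delta_n(s)$.
\end{remark}

\section{Unbiased estimation}

\subsection{A single block}

Even for H\"older functions, the window of $\hat\te^{win}$ may miss $g$, and this creates a bias. We now remove the bias completely, beginning with functions that are uniformly close to an unknown polynomial.

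\begin{proposition}\label{block}
Let $m^{-1/\alpha}\le\delta\le1$ and $\|w\|_\infty\le1$. There is an estimator based on $m$ units which is unbiased for $\te$ and has variance $O(\delta^2)$ at every $g:[0,1]^d\to[0,1]$ with $\|g-\Pi_{[0,1]^d}g\|_\infty\le\delta$. The constant does not depend on $m$, $\delta$, $g$ or $w$.
\end{proposition}

The estimator runs through windows of increasing size, and a random switch decides at each level whether the current estimate is replaced. The switch has mean exactly one at the level of the pilot error, which cancels all bias from smaller windows. At much higher levels it is small in $L^2$, so large windows add little variance. The recursion resembles the randomised telescoping sums of Rhee and Glynn (2015), except that our switches are computed from the data.

\begin{proof}
From half of the units construct the pilot $\hat g$ of Lemma \ref{pilot} on $Q=[0,1]^d$, and put $e=\Pi_Qg-\hat g$. Then $\|e\|_\infty\le C_3$ for a constant $C_3$. Let $b_j=2^{j+4}\delta$ and let $J\ge0$ be minimal with $b_J\ge2C_3$. Partition $[0,1]^d$ into $M$ congruent cubes $Q_1,\dots,Q_M$, so fine that every polynomial $f$ oscillates by at most $\|f\|_\infty/4$ on each of them. By equivalence of norms, $M$ can be chosen to depend only on $d$ and $k$. Put $I=\lceil8/\alpha\rceil$.

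For $0\le j\le J$, $l\le M$ and $i\le I$ define
\[
T_j=\Av_{m_j}\big[w(x)b_j\varphi^1_{b_j,\hat g(x)}(y)\big],\qquad
U_{jli}=\Av_{m_j}\big[M\one_{Q_l}(x)\varphi^2_{b_j,\hat g(x)}(y)\big].
\]
Each of these averages uses its own $m_j\thicksim m2^{-j\alpha/2}$ units from the second half of the sample. This is possible because the sizes are summable and $2^{J\alpha}\lesssim m$. Starting from $S_0=T_0$ we set
\[
A_j=\prod_{i=1}^I\Big(1-\prod_{l=1}^M(1-U_{jli})\Big),\qquad S_j=A_jT_j+(1-A_j)S_{j-1},\qquad1\le j\le J.
\]
The estimator is $\int\hat gw+S_J$.

We argue conditionally on $\hat g$, so that all $T_j$ and $U_{jli}$ are independent. Let $j^*\le J$ be the smallest $j\ge0$ with $\|e\|_\infty\le b_j/2$. Then $\|g-\hat g\|_\infty\le b_{j^*}$, and \eqref{exact} gives
\[
\E[T_j\,|\,\hat g]=\int(g-\hat g)w\qquad\text{for all }j\ge j^*.
\]
If $j^*\ge1$, then $\|e\|_\infty>b_{j^*}/4$. On a cube $Q_l$ where $|e|$ attains its maximum we thus have, almost everywhere,
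\[
b_{j^*}\ge|g-\hat g|\ge\tfrac3{16}b_{j^*}-\delta\ge\tfrac18b_{j^*}.
\]
For this $l$ and all $i$ it follows that $\E[U_{j^*li}\,|\,\hat g]=1$, and hence $\E[A_{j^*}\,|\,\hat g]=1$. Since $A_j$ is independent of $(T_j,S_{j-1})$, we conclude that $\E[S_{j^*}\,|\,\hat g]=\int(g-\hat g)w$. This also holds if $j^*=0$. Each later step is an affine combination of two terms with this same mean. Therefore $\E[\int\hat gw+S_J\,|\,\hat g]=\te$.

Write $\|\cdot\|$ for the conditional $L^2$-norm. By independence,
\begin{equation}\label{rec}
\|S_j\|\le\|A_j\|\,\|T_j\|+(1+\|A_j\|)\|S_{j-1}\|.
\end{equation}
We have $m_jb_j^\alpha\gtrsim2^{j\alpha/2}$. From \eqref{bern}, \eqref{size} and \eqref{moments} we obtain, for all $j$,
\[
\|T_j\|\lesssim\max(b_j,b_{j^*}),\qquad\|U_{jli}\|\lesssim2^{j^*},\qquad\|A_j\|\lesssim2^{IMj^*}.
\]
Thus \eqref{rec} gives $\|S_j\|\le\delta\exp(C(1+j^*)^2)$ for $j\le j^*+3$. For $j\ge j^*+4$ we have $\|g-\hat g\|_\infty\le b_j/16$. Then the $U_{jli}$ are centred with $\|U_{jli}\|^2\lesssim2^{-j\alpha/2}$, so that
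\[
\|A_j\|^2=\prod_{i=1}^I\Big(\prod_{l=1}^M(1+\|U_{jli}\|^2)-1\Big)\lesssim2^{-Ij\alpha/2}\le2^{-4j}.
\]
For these $j$, \eqref{rec} becomes $\|S_j\|\le C2^{-j}\delta+(1+C4^{-j})\|S_{j-1}\|$. Hence $\|S_J\|\lesssim\delta\exp(C(1+j^*)^2)$.

Finally, Lemma \ref{pilot} with $\rho_Q\le\delta$ and $a_Q\lesssim\delta$ yields $P(j^*=j)\lesssim\exp(-c2^{j\alpha/2})$. It follows that $\E[S_J^2]\lesssim\delta^2$. The estimator is therefore integrable and unbiased, and its variance is $\E[\Var(S_J\,|\,\hat g)]\lesssim\delta^2$.
\end{proof}

\subsection{Block-wise estimation over H\"older and Besov balls}

\begin{theorem}\label{unbiased}
For all $s>0$ and $1\le p,q\le\infty$ there is an estimator with
\[
\E_g[\hat\te^{unb}]=\te\ \text{ for all }g\in\B,\qquad\sup_{g\in\B}\Var_g(\hat\te^{unb})\lesssim\Delta_n(\beta_u).
\]
\end{theorem}

\begin{remark}
Take $d=1$, $p=\infty$ and any known law with $F([0,x])=\lambda x+O(x^2)$, $\lambda>0$. The theorem gives zero bias and variance $O(n^{-(2s+1)/(s+1)})$ for every $s>0$. For such errors and equidistant design, Rei\ss\ and Selk (2017) obtain this rate for $1/2<s\le1$, with an asymptotically negligible bias.
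\end{remark}

\begin{proof}
For $\beta_u=0$ use \eqref{trivial}. Otherwise choose a dyadic $h\thicksim n^{-1/(\alpha\beta_u+d)}$, and put $m=\lfloor nh^d/2\rfloor$ and $\delta=Ch^{\beta_u}$. For large $C$ we have $m^{-1/\alpha}\le\delta$ and, by \eqref{approx}, $\|g-P_hg\|_\infty\le\delta$ on $\B$.

In (R) and (I) let $\Omega$ be the event that every dyadic cube $Q$ of side $h$ contains at least $m$ design points. Given $\Omega$, keep the first $m$ observations in each cube and rescale the cube to $[0,1]^d$. This produces independent samples of $m$ units for the rescaled restrictions of $g$. In (P) such samples are obtained by thinning, and we let $\Omega$ be the sure event. The probability $P(\Omega)$ is known, and $P(\Omega^c)\le h^{-d}e^{-nh^d/8}$ is smaller than any power of $n$.

Proposition \ref{block} provides estimators $\hat\te_Q$ of $h^{-d}\int_Qgw$. Given $\Omega$ they are independent and unbiased, with variance $O(\delta^2)$. So $S=h^d\sum_Q\hat\te_Q$ satisfies $\E[S\,|\,\Omega]=\te$ and $\Var(S\,|\,\Omega)\lesssim h^d\delta^2$. The estimator $\hat\te^{unb}=S\one_\Omega/P(\Omega)$ is unbiased, and
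\[
\Var(\hat\te^{unb})=\frac{\Var(S\,|\,\Omega)+\te^2P(\Omega^c)}{P(\Omega)}\lesssim h^{2\beta_u+d}\thicksim\Delta_n(\beta_u).\qedhere
\]
\end{proof}

\section{Discussion}

For $p<\infty$, condition (B) cannot be replaced by its Hellinger analogue. Let the errors be uniform on $[0,1]$. Then (A) holds with $\alpha=1$ and $H^2(F_t,F_0)\thicksim t$, just as for exponential errors. From half of the sample form the piecewise pilot $\hat g$ at scale $h\thicksim n^{-1/(s+d)}$ and truncate it to $[0,1]$. Lemma \ref{pilot} gives $\E\|\hat g-g\|_1\lesssim h^s$. For $t,u\in[0,1]$ we have $P(t+\eps_1>u+1)=(t-u)_+$ and $P(t+\eps_1<u)=(u-t)_+$. Hence, using the other half,
\[
\int\hat gw+\Av_{\lfloor n/2\rfloor}\big[w(x)\big(\one(y>\hat g(x)+1)-\one(y<\hat g(x))\big)\big]
\]
is unbiased with variance $O(h^s/n)=O(\Delta_n(s))$ for every $p$. By Remark \ref{hellinger} this is optimal. Uniform and exponential errors thus give the same rate over H\"older balls and different rates over Sobolev balls. With two sharp endpoints, a spike in either direction can produce observations that would otherwise be impossible. With one endpoint, an upward spike only leaves a gap.

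We have assumed that $F$ is known. The estimator of Rei\ss\ and Selk (2017) needs only the constant $\lambda$ in $F([0,x])=\lambda x+O(x^2)$, but requires $s>1/2$. The next result, proved in the Appendix, shows that in model (R) no estimator with only this knowledge can attain $\Delta_n(s)$ below that threshold.

\begin{proposition}\label{unknown}
Consider (R) with $d=1$, $w=1$ and $0<s<1/2$. Let $g:[0,1]\to[0,1]$ range over the functions with $|g(x)-g(y)|\le|x-y|^s$. Let $F$ range over the laws on $[0,\infty)$ with $|F([0,x])-x|\le C_0x^2$ for all $x\ge0$, where $C_0$ is a sufficiently large constant. Then
\[
\inf_{\hat\te}\sup_{g,F}\E_{g,F}[(\hat\te-\te)^2]\gtrsim n^{-8s/(4s+1)},
\]
which exceeds $\Delta_n(s)=n^{-(2s+1)/(s+1)}$ by a power of $n$.
\end{proposition}

Several questions remain. We do not know the exact rate in Proposition \ref{unknown}. For Gamma errors of shape $\alpha\le1/2$ condition (B) fails, and for $p<\infty$ we do not know whether our upper bounds are then sharp. Our estimators depend on the parameters of $\B$, and we have not studied adaptation or deterministic designs. Finally, the constructions aim at rates rather than constants, and for general $F$ the scores come from an existence argument.

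\section{Appendix}

\subsection{Proof of Lemma \ref{pilot}}

Write $P=\Pi_Qg$. Let $(e_l)$ be a basis of the polynomials which is orthonormal for the uniform distribution on $Q$. By scaling, $\|e_l\|_Q\lesssim1$, and so $\|P\|_Q\le C_4$ for a constant $C_4\ge1$. Put $b_j=2^ja_Q$ and let $J$ be minimal with $b_J\ge2C_4$. Since $2^{J\alpha}\lesssim m$, there are disjoint subsamples of sizes $m_j\thicksim m2^{-j\alpha/2}$, $1\le j\le J$.

Start from $f_J=0$. For $j=J,\dots,1$ use the $j$-th subsample to compute
\[
D_j=\sum_le_l\,\Av_{m_j}\Big[\frac{\one_Q(x)e_l(x)}{|Q|}\,b_j\varphi^1_{b_j,f_j(x)}(y)\Big],\qquad f_{j-1}=f_j+D_j\one(\|D_j\|_Q\le b_j).
\]
We set $\hat g_Q=f_0$, so that $\|\hat g_Q\|_Q\le2b_J\lesssim1$. Let $\Omega_j=\{\|f_j-P\|_Q\le b_j/2\}$. The event $\Omega_J$ always holds. On $\Omega_j$ the truncation of the later steps gives $\|f_0-P\|_Q\le3b_j$.

Condition on $f_j$ and suppose that $\Omega_j$ holds. Where $|g-f_j|>b_j$ we then have $|g-f_j|\le2|g-P|$. By \eqref{moments} and $\Pi_Q(g-f_j)=P-f_j$, there is a constant $C_5\ge1$ with
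\[
\big\|\E[D_j\,|\,f_j]-(P-f_j)\big\|_Q\le C_5\rho_Q.
\]
Assume $b_j\ge8C_5\rho_Q$. Then the mean of $|g-f_j|$ over $Q$ is at most $b_j$. Each function averaged in $D_j$ therefore has $\sigma^2\lesssim b_j^{2-\alpha}/|Q|$ and supremum norm $O(b_j^{1-\alpha}/|Q|)$. By \eqref{bern},
\[
P\big(\|D_j-\E[D_j\,|\,f_j]\|_Q>b_j/8\,\big|\,f_j\big)\lesssim\exp(-c\,m_j|Q|b_j^\alpha)\le\exp(-c'2^{j\alpha/2}).
\]
Outside this event $\|D_j-(P-f_j)\|_Q\le b_j/4$. The step is then not truncated, and $\Omega_{j-1}$ holds. Summing the failure probabilities over the levels above $j$, we obtain
\[
P(\|f_0-P\|_Q>3b_j)\lesssim\exp(-c2^{j\alpha/2})\qquad\text{whenever }j\ge0,\ b_j\ge8C_5\rho_Q.
\]
For $j\ge J$ this probability is zero.

The assertion is trivial for $t<3a_Q$. Otherwise put $C_2=48C_5$ and take the largest $j$ with $3b_j\le C_2\rho_Q+t$. Then $b_j\ge8C_5\rho_Q$ and $b_j\ge t/6$, and the assertion follows.\qed

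\subsection{Proof of Proposition \ref{unknown}}

We construct two priors under which a single observation has the same law. Let $h=c_0n^{-2/(4s+1)}$ with a small $c_0>0$, and put $a=h^s$. For a Poisson process $\Xi$ on $\R$ of intensity $a/h$ define the stationary process
\[
Z(x)=\max_{\xi\in\Xi}(1-|x-\xi|/h)_+,\qquad\text{so that }P(Z(x)\le z)=e^{-2a(1-z)},\quad0\le z\le1.
\]
Let $Z'$ be distributed as $Z(0)$ and let $E$ be exponential with rate $\lambda=e^{2a}$, all independent. Put $a_1=a/2$ and $a_2=a$. Under prior $i\in\{1,2\}$ we take $g=a_iZ$, and $F$ is the law of $a_{3-i}Z'+E$. The function $g$ is admissible. The law of $a_{3-i}Z'$ has an atom of mass $1/\lambda$ at zero and otherwise a density bounded by $4$. Hence $F$ has density $1+O(y)$ and is admissible as well.

Given $Z$ and $X_1=x$, the density of $Y_1$ at $y\ge0$ is $\lambda e^{-\lambda y}H(x,y)$, where
\[
H(x,y)=\E[e^{\lambda W}\one(W\le y)\,|\,Z],\qquad W=a_iZ(x)+a_{3-i}Z'\in[0,2a].
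\]
Since $P(Z'>0)\le2a$, we have
\[
|H(x,y)-1|\lesssim\big(a+\one(Z(x)>0)\big)\big(a+\one(y\le2a)\big).
\]
The mean $\bar H(y)=\E[H(x,y)]=1+O(a)$ depends neither on $x$ nor on $i$. Put $\bar f(y)=\lambda e^{-\lambda y}\bar H(y)$ and $\ell=H/\bar H$. The last display gives
\[
\int(\ell(x,y)-1)^2\bar f(y)dy\lesssim a\big(a^2+\one(Z(x)>0)\big),
\]
and the right-hand side has mean $O(a^2)$. For an independent copy $\tilde\ell$ of $\ell$ set $V(x)=\int(\ell-1)(\tilde\ell-1)(x,y)\bar f(y)dy$. Then $\E[V(x)]=0$, and by the Cauchy--Schwarz inequality $|V(x)|\lesssim a$ and $\E[V(x)^2]\lesssim a^4$.

Let $\bar P$ be the $n$-fold product of $dx\,\bar f(y)dy$, and let $P_i$ be the law of the data under prior $i$. Then
\[
1+\chi^2(P_i,\bar P)=\E\Big[\Big(1+\int_0^1V\Big)^n\Big]\le\E\Big[\exp\Big(n\int_0^1V\Big)\Big].
\]
Cut $[0,1]$ into consecutive intervals of length $2h$, the last one possibly shorter. The integrals of $nV$ over the even-numbered intervals are independent, and so are those over the odd-numbered ones. Each is centred, has variance $O(n^2h^2a^4)$ and is bounded by $Cnha$. This bound tends to zero because $s<1/2$. The Cauchy--Schwarz inequality and $e^x\le1+x+x^2$ for $|x|\le1$ yield
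\[
1+\chi^2(P_i,\bar P)\le\exp(Cn^2ha^4)=\exp(Cc_0^{4s+1}).
\]
For small $c_0$ the total variation distance between $P_1$ and $P_2$ is thus at most $1/2$.

Finally, $\int_0^1Z$ has mean $\E[Z(0)]\thicksim a$ and variance $O(ah)=o(a^2)$. Under prior $i$ we therefore have $\te=a_i\E[Z(0)](1+o_P(1))$, and the two values differ by a quantity of order $a^2$. An estimator with maximal risk $o(a^4)$ would give a consistent test between $P_1$ and $P_2$, which is impossible. Since $a^4\thicksim n^{-8s/(4s+1)}$, the proof is complete.\qed

\section*{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{2pt}

\hspace*{-1.5em}Arias-Castro, E., Pateiro-L\'opez, B. and Rodr\'iguez-Casal, A. (2019). Minimax estimation of the volume of a set under the rolling ball condition. \emph{J. Amer. Statist. Assoc.} 114, 1162--1173.

Baldin, N. and Rei\ss, M. (2016). Unbiased estimation of the volume of a convex body. \emph{Stochastic Process. Appl.} 126, 3716--3732.

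Barankin, E.~W. (1949). Locally best unbiased estimates. \emph{Ann. Math. Statist.} 20, 477--501.

Blanchet, J., Chen, H., Lu, Y. and Ying, L. (2023). When can regression-adjusted control variates help? Rare events, Sobolev embedding and minimax optimality. arXiv:2305.16527.

DeVore, R.~A. and Popov, V.~A. (1988). Interpolation of Besov spaces. \emph{Trans. Amer. Math. Soc.} 305, 397--414.

Garnett, J.~B. (1981). \emph{Bounded Analytic Functions}. Academic Press.

Gayraud, G. (1997). Estimation of functionals of density support. \emph{Math. Methods Statist.} 6, 26--46.

Hall, P. and Van Keilegom, I. (2009). Nonparametric ``regression'' when errors are positioned at end-points. \emph{Bernoulli} 15, 614--633.

Jirak, M., Meister, A. and Rei\ss, M. (2014). Adaptive function estimation in nonparametric regression with one-sided errors. \emph{Ann. Statist.} 42, 1970--2002.

Korostelev, A.~P. and Tsybakov, A.~B. (1993a). \emph{Minimax Theory of Image Reconstruction}. Lecture Notes in Statistics 82, Springer.

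Korostelev, A.~P. and Tsybakov, A.~B. (1993b). Estimation of the density support and its functionals. \emph{Probl. Peredachi Inf.} 29(1), 3--18.

Last, G. and Molchanov, I. (2022). Poisson hulls. arXiv:2212.02150.

Lepski, O.~V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 454--466.

Malgrange, B. (1956). Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution. \emph{Ann. Inst. Fourier} 6, 271--355.

Rei\ss, M. and Selk, L. (2017). Efficient estimation of functionals in nonparametric boundary models. \emph{Bernoulli} 23, 1022--1055. arXiv:1407.4229.

Rei\ss, M. and Wahl, M. (2019). Functional estimation and hypothesis testing in nonparametric boundary models. \emph{Bernoulli} 25, 2597--2619.

Rhee, C.-H. and Glynn, P.~W. (2015). Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.} 63, 1026--1043.

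Selk, L., Tillier, C. and Marigliano, O. (2020). Multivariate boundary regression models. arXiv:2004.09881.

\endgroup
\end{document}
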